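\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper,margin=1.35in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmLYF}{Global Lee-Yang-Fisher Current Theorem}
\newtheorem*{thmDHL}{Equidistribution Theorem for the DHL}
\newtheorem*{thmEQ}{Equidistribution Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\EE}{\mathcal E}
\newcommand{\Zp}{\mathsf Z}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title[Lee-Yang-Fisher zeros and equidistribution of curves]{Lee-Yang-Fisher zeros and equidistribution of curves in 2D rational dynamics: an elementary proof}
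\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bleher, Lyubich and Roeder proved that the Lee-Yang-Fisher zeros of the Diamond Hierarchical Lattice (DHL) have a limiting distribution, and more generally that preimages of curves equidistribute to the Green current for a class of rational maps of $\CP^2$ with indeterminate points. We give short elementary proofs of these theorems. For the DHL, it is enough to write the square of the Jacobian as a product of five equations of nodal curves. For the general theorem, the Favre-Jonsson theorem on germs and the analysis of backward invariant curves are replaced by one inequality that comes from the chain rule. The argument needs a weaker hypothesis than the original one, and it identifies the exceptional curves exactly.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lee-Yang-Fisher zeros for the DHL}

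Phase transitions of the Ising model are governed by the zeros of its partition function. Lee and Yang \cite{LY} studied these zeros in a field-like variable $z$, and Fisher \cite{F} in a temperature-like variable $t$. When both variables are complex, the zeros form a curve, called the \emph{Lee-Yang-Fisher} (LYF) zeros.

The \emph{Diamond Hierarchical Lattice} (DHL) is the sequence of graphs $\Gamma_n$ that starts from one edge and at each step replaces every edge by a diamond of four edges. Its partition functions are computed by iterating the Migdal-Kadanoff renormalization $R:\CP^2\to\CP^2$, whose homogeneous lift is
\[
\hat R(U,V,W)=\bigl((U^2+V^2)^2,\ V^2(U+W)^2,\ (W^2+V^2)^2\bigr).
\]
Namely, after denominators are cleared, the partition function of $\Gamma_n$ is
\begin{equation}\label{EQ:PARTITION}
\check\Zp_n(z,t)=\ell\circ\hat R^n(1,zt,z^2),\qquad \ell(U,V,W)=U+2V+W;
\end{equation}
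see \cite{BLR1}. Let $\mathcal S^c_n$ be the closure in $\CP^2$ of its zero divisor. The first result of Bleher, Lyubich and Roeder \cite{BLR2} that we reprove is:

\begin{thmLYF}
The functions $\frac1{2\cdot4^n}\log|\check\Zp_n|$ converge in $L^1_\loc(\C^2)$ to a function $F^\#$, the free energy. The currents $\frac1{2\cdot4^n}[\mathcal S^c_n]$ converge on $\CP^2$ to a closed positive $(1,1)$-current with pluripotential $F^\#$.
\end{thmLYF}

\subsection{Equidistribution of curves}

Let $f:\CP^2\to\CP^2$ be a dominant rational map of degree $d\ge2$, with homogeneous lift $\hat f$ and indeterminacy set $I(f)$. Assume that $f$ is \emph{algebraically stable}: no iterate of $f$ collapses a curve to a point of $I(f)$, or equivalently $\deg f^n=d^n$ for all $n$. By \cite[Thm.~1.6.1]{Si}, the functions $d^{-n}\log\|\hat f^n\|$ converge to a plurisubharmonic function $G\not\equiv-\infty$ on $\C^3$. This is the pluripotential of the \emph{Green current} $S$. The question is for which algebraic curves $A$ we have
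\begin{equation}\label{EQ:EQUI}
\frac1{d^n\deg A}(f^n)^*[A]\to S .
\end{equation}

\begin{thmDHL}
For $f=R$, every algebraic curve $A$ satisfies \eqref{EQ:EQUI}.
\end{thmDHL}

To state the general theorem we recall some definitions from \cite{BLR2}. Let $\vol$ be the Fubini-Study volume, of total mass $1$. The \emph{volume exponent} $\sigma(z,f)$ is the infimum of the $\gamma>0$ for which there are a neighborhood $\mathcal U$ of $z$ and a constant $K$ with
\begin{equation}\label{EQ:SIGMA}
\vol(\mathcal U\cap f^{-1}Y)\le K(\vol Y)^{1/\gamma}\quad\text{for all measurable }Y\subset\CP^2 .
\end{equation}
Put $D_{>d}=\{z:\sigma(z,f)>d\}$.

An \emph{orbit} is a sequence $z_0,z_1,\dots$ in which each pair $(z_i,z_{i+1})$ lies in the closure of the graph of $f$. Thus $z_{i+1}=f(z_i)$ unless $z_i\in I(f)$. An orbit that avoids $I(f)$ is \emph{regular}.

If $f^n$ is holomorphic at $p$, let $c(p,f^n)\le d^n$ be the lowest degree occurring in its Taylor series, in charts centered at $p$ and $f^n(p)$. These numbers are supermultiplicative along orbits. So for a regular periodic point $p$ of period $q$ the limit $c_\infty(p)=\lim_j c(p,f^{qj})^{1/qj}\le d$ exists and is constant on the cycle. The point is \emph{maximally superattracting} if $c_\infty(p)=d$. Let $\EE$ be the set of all such points.

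\begin{thmEQ}
Let $f$ be a dominant algebraically stable rational map of $\CP^2$ of degree $d\ge2$ such that
\begin{itemize}
\item[(i)] $I(f)$ is non-empty,
\item[(ii)] $\sigma(\cdot,f)<d$ on $I(f)$, and
\item[(iii)] no periodic orbit meets both $I(f)$ and $D_{>d}$.
\end{itemize}
Then \eqref{EQ:EQUI} holds for every algebraic curve $A$ disjoint from $\EE$.
\end{thmEQ}

This contains the Equidistribution Theorem of \cite{BLR2}. There, Hypothesis (iii) also forbids periodic orbits that meet both $D_{>d}$ and the image of a collapsed curve. Moreover, $A$ must also avoid certain singular points of backward invariant curves. Neither restriction is needed, and the condition that remains on $A$ is necessary (Proposition~\ref{PROP:CONVERSE}).

\subsection{Comparison with earlier work}

Convergence \eqref{EQ:EQUI} was proved for generic lines by Russakovskii and Shiffman \cite{RuSh}. For birational maps see Diller \cite{Dil} and Favre-Guedj \cite{FaGu}, and for endomorphisms see Favre-Jonsson \cite{FaJ}, Dinh-Sibony \cite{DS} and Parra \cite{Pa}. Guedj \cite{Gu1,Gu2} treated pullbacks of currents without Lelong numbers by rational maps. The only earlier proof of the three theorems above that we know is the one in \cite{BLR2}.

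We keep the plan of that paper, which is to find one iterate $f^n$ whose volume exponent is less than $d^n$ away from $\EE$. The bound on $\sigma$ by the order of the Jacobian, and the idea of comparing that order with $c(p,f^n)$, are due to Favre and Jonsson \cite{FaJ}. Estimates of pullback multiplicities by the Jacobian go back to Favre \cite{Fa}; see also \cite{Pa}. Deriving volume estimates from integrability of negative powers of the Jacobian is a standard device; compare \cite{Gu2}.

The simplifications are as follows.
\begin{itemize}
\item We work with the Jacobian of the homogeneous lift, which makes sense at indeterminate points. No blow-ups are needed. For the DHL the first iterate is already good, whereas \cite{BLR2} passes to $R^2$ and uses a computer calculation.
\item At periodic points, \cite{BLR2} uses the theorem of Favre and Jonsson on germs \cite[Thm.~4.2]{FaJ}, globalizes the invariant curve it produces, and then classifies such curves. Lemma~\ref{LEM:POINTS} replaces all three steps.
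\item The bound $\sigma(\cdot,f^n)\le3d^n$ shows that one good stretch inside an orbit suffices, and the pigeonhole principle finds one. We need no information on the structure of the level sets of $\sigma$.
\item Convergence of potentials follows by integrating one tail estimate.
\end{itemize}
Apart from Formula \eqref{EQ:PARTITION} and the existence of $G$, we use only textbook facts.

\subsection{Structure of the paper}

In \S\ref{SEC:VOL} we reduce \eqref{EQ:EQUI} to a volume estimate for one iterate. We prove this estimate for the DHL in \S\ref{SEC:DHL} and in general in \S\ref{SEC:GENERAL}; these two sections are independent. The converse statement is in \S\ref{SEC:COMPLEMENTS}, which is not used elsewhere.

\subsection{Basic notation and terminology}

We write $\hat z\in\C^3\sm\{0\}$ for a lift of $z\in\CP^2$. For a homogeneous polynomial $P$ we put $\|P\|(z)=|P(\hat z)|/\|\hat z\|^{\deg P}$. For a dominant rational map $g$ we put $J_g=\det D\hat g$, a non-zero homogeneous polynomial of degree $3(\deg g-1)$. Its order of vanishing at $z$ is denoted by $\mu(z,g)$, \emph{also when $z\in I(g)$}. In volume estimates we discard the null set of points at which some map under consideration is undefined. The letter $K$ stands for a constant that may change from line to line.

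\section{Volume Estimates}\label{SEC:VOL}

\begin{lem}\label{LEM:INT}
If $P$ vanishes to order $m$ at $z$, and $s>0$ satisfies $sm<1$, then $\|P\|^{-2s}$ is integrable near $z$.
\end{lem}

\begin{proof}
Assume $m\ge1$. By Weierstrass preparation, in suitable local coordinates $P$ is a unit times $\prod_{i=1}^m(y-y_i(x))$. Hence $|P|^{-2s}\le K\sum_i|y-y_i(x)|^{-2sm}$, whose integral in $y$ is bounded uniformly in $x$.
\end{proof}

\begin{lem}\label{LEM:HOLDER}
Let $g$ be a dominant rational map of degree $D$ and let $\gamma>1$. If $\|J_g\|^{-2/(\gamma-1)}$ is integrable on an open set $\mathcal U$, then \eqref{EQ:SIGMA} holds for $g$. In particular,
\begin{equation}\label{EQ:3D}
\sigma(z,g)\le1+\mu(z,g)\le3D\quad\text{for every }z\in\CP^2,
\end{equation}
and \eqref{EQ:SIGMA} holds for $g$ with $\mathcal U=\CP^2$ and $\gamma=3D$.
\end{lem}

\begin{proof}
Write $\hat g=(g_0,g_1,g_2)$. By Euler's identity, the Jacobian of $(g_1/g_0,g_2/g_0)$ in an affine chart is $\pm J_g/(Dg_0^3)$. So at points where $g$ is holomorphic, $\mu(z,g)$ is the order of the Jacobian $\Jac g$ in local coordinates. Moreover, since $\|\hat g(\hat z)\|\le K\|\hat z\|^D$,
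\[
g^*\vol=\frac{|J_g(\hat z)|^2\,\|\hat z\|^6}{D^2\,\|\hat g(\hat z)\|^6}\,\vol\ \ge\ K^{-1}\|J_g\|^2\vol .
\]
Put $X=\mathcal U\cap g^{-1}Y$. As $g$ is generically finite-to-one, $\int_X\|J_g\|^2\le K\vol Y$. H\"older's inequality gives
\[
\vol X\le\Bigl(\int_X\|J_g\|^2\Bigr)^{1/\gamma}\Bigl(\int_{\mathcal U}\|J_g\|^{-2/(\gamma-1)}\Bigr)^{1-1/\gamma}\le K(\vol Y)^{1/\gamma}.
\]
The remaining claims follow from Lemma~\ref{LEM:INT} and $\mu(z,g)\le3(D-1)$.
\end{proof}

\begin{prop}[\bf One good iterate suffices]\label{PROP:CRITERION}
Let $f$ be dominant and algebraically stable of degree $d\ge2$, and let $A=\{P=0\}$ with $\deg P=a$. Let $\Omega$ be an open set, possibly empty, whose closure misses $A\cup I(f)$ and which satisfies $f(\Omega)\subset\Omega$. Suppose that for some $n$ and some $1<\tau<d^n$,
\begin{equation}\label{EQ:GOOD}
\vol(f^{-n}Y)\le K(\vol Y)^{1/\tau}\quad\text{for all measurable }Y\subset\CP^2\sm\Omega .
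\end{equation}
Then for every dominant rational map $h:\CP^2\to\CP^2$,
\[
\frac1{ad^m}\log|P\circ\hat f^m\circ\hat h|\to G\circ\hat h\quad\text{in }L^1_\loc(\C^3)\text{ as }m\to\infty .
\]
In particular, \eqref{EQ:EQUI} holds.
\end{prop}

\begin{proof}
Scale $P$ so that $\phi:=-\frac1a\log\|P\|\ge0$. By Lemma~\ref{LEM:INT}, $e^\phi$ is integrable, so $Y_t=\{\phi>t\}$ has volume at most $Ke^{-t}$. Choose $t_0\ge0$ with $\phi\le t_0$ on $\Omega$. For $t>t_0$, the set $Y_t$ and all of its preimages miss $\Omega$. Iterating \eqref{EQ:GOOD} gives
\[
\vol(f^{-jn}Y_t)\le Ke^{-t/\tau^j},
\]
with $K$ independent of $j$ because $\sum\tau^{-j}<\infty$.

Write $m=jn+i$ with $0\le i<n$. By Lemma~\ref{LEM:HOLDER}, the $n$ maps $f^i\circ h$ satisfy \eqref{EQ:SIGMA} on $\CP^2$ with a common exponent $\gamma$. Hence
\[
\int\phi\circ f^m\circ h\ d\vol\le t_0+K\int_0^\infty e^{-t/(\gamma\tau^j)}\,dt\le K\tau^j=o(d^m).
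\]
Now
\[
\frac1{ad^m}\log|P\circ\hat f^m\circ\hat h(\hat z)|=\frac1{d^m}\log\|\hat f^m\circ\hat h(\hat z)\|-\frac1{d^m}\,\phi\circ f^m\circ h(z),
\]
and we have just shown that the last term tends to $0$ in $L^1$. Since $\|\hat f(\hat z)\|\le K\|\hat z\|^d$, the first term on the right is decreasing in $m$, up to a convergent sequence of additive constants. Its limit $G\circ\hat h$ is not identically $-\infty$, because the image of $\hat h$ has interior. So it converges in $L^1_\loc$. For \eqref{EQ:EQUI}, take $h=\mathrm{id}$ and apply the Poincar\'e-Lelong formula.
\end{proof}

\section{Proofs of the theorems for the DHL}\label{SEC:DHL}

\subsection{The first iterate is good}

The map $\hat R$ is $(U^2+V^2,\,V(U+W),\,W^2+V^2)$ followed by squaring each coordinate. The chain rule gives
\[
J_R=32\,V\,(UW-V^2)\,(U+W)^2\,(U^2+V^2)\,(W^2+V^2).
\]
Of these critical curves, only $\{U+W=0\}$ is collapsed, and its image is the regular fixed point $[1:0:1]$. So $R$ is algebraically stable of degree $4$.

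\begin{prop}\label{PROP:DHL}
For each $\tau>7/2$ there is a $K$ such that $\vol(R^{-1}Y)\le K(\vol Y)^{1/\tau}$ for all measurable $Y\subset\CP^2$.
\end{prop}

\begin{proof}
We have $J_R^2=32^2N_1N_2N_3N_4N_5$, where
\begin{gather*}
N_1=(U+W)(U^2+V^2),\qquad N_2=(U+W)(W^2+V^2),\\
N_3=(U^2+V^2)(W^2+V^2),\qquad N_4=N_5=V(U+W)(UW-V^2).
\end{gather*}
Each of $N_1,N_2,N_3$ defines a union of distinct lines, no three of them concurrent. The polynomial $N_4$ defines a smooth conic together with two secant lines, which meet at the point $[1:0:-1]$ off the conic. So near each of its zeros, $N_i$ equals $x$ or $xy$ in suitable coordinates, and $\|N_i\|^{-s}$ is integrable for $s<2$. Since $5/(\tau-1)<2$, the function
\[
\|J_R\|^{-2/(\tau-1)}=K\prod_{i=1}^5\|N_i\|^{-1/(\tau-1)}\le K\sum_{i=1}^5\|N_i\|^{-5/(\tau-1)}
\]
is integrable on $\CP^2$. Apply Lemma~\ref{LEM:HOLDER}.
\end{proof}

\subsection{Completing the proofs}

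Since $7/2<4$, Proposition~\ref{PROP:CRITERION} applies to $R$ and any curve $A$, with $n=1$ and $\Omega=\emptyset$. This proves the Equidistribution Theorem for the DHL.

Next let $\Psi$ be the dominant map with lift $\hat\Psi(z,t,s)=(s^2,zt,z^2)$. By \eqref{EQ:PARTITION}, the homogeneous polynomial $\hat\Zp_n=\ell\circ\hat R^n\circ\hat\Psi$ of degree $2\cdot4^n$ restricts to $\check\Zp_n$ on $\{s=1\}$. It is not divisible by $s$, since $\hat\Zp_n(z,0,s)=s^{2\cdot4^n}+z^{2\cdot4^n}$. So its zero divisor is $\mathcal S^c_n$. Taking $P=\ell$ and $h=\Psi$ in Proposition~\ref{PROP:CRITERION}, we get
\[
\frac1{2\cdot4^n}\log|\hat\Zp_n|\to\frac12\,G\circ\hat\Psi\quad\text{in }L^1_\loc(\C^3).
\]
By homogeneity, the convergence also holds in $L^1_\loc$ of each affine chart. Thus the free energy exists and equals $F^\#(z,t)=\frac12G(1,zt,z^2)$, and the Poincar\'e-Lelong formula gives $\frac1{2\cdot4^n}[\mathcal S^c_n]\to\frac12\Psi^*S$. This proves the Global Lee-Yang-Fisher Current Theorem. \qed

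\begin{rem}
For $z,t>0$ the coordinates of $\hat R^n(1,zt,z^2)$ are positive, so $\ell$ is comparable to the norm there. Hence $F^\#$ is also the classical pointwise thermodynamic limit.
\end{rem}

\section{Proof of the Equidistribution Theorem}\label{SEC:GENERAL}

From now on $f$ satisfies Hypotheses (i)--(iii). We will prove:

\begin{prop}[\bf Existence of a good iterate]\label{PROP:GOOD}
There are an integer $n$ and a finite union of cycles $\EE_0\subset\EE$ with the following property. For every open $\Omega\supset\EE_0$, Estimate \eqref{EQ:GOOD} holds with some $1<\tau<d^n$.
\end{prop}

This implies the theorem. Indeed, the cycles in $\EE_0$ are attracting, since $c(p,f^m)\ge2$ means $Df^m(p)=0$. So $\EE_0$ has arbitrarily small forward invariant neighborhoods $\Omega$. If $A\cap\EE=\emptyset$, we can take $\overline\Omega$ disjoint from $A\cup I(f)$ and apply Proposition~\ref{PROP:CRITERION}.

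\subsection{Ramification along curves}

Let $C$ be an irreducible curve that is not collapsed by a dominant map $g$, and let $g[C]$ be the closure of $g(C\sm I(g))$. Near a generic point of $C$ and its image there are coordinates in which $C=\{y=0\}$ and $g(x,y)=(x,y^r)$. The \emph{ramification index} $r=r(C,g)$ is multiplicative under composition. The curve $C$ has multiplicity $r$ in the pullback of $g[C]$, and multiplicity $r-1$ in $\{J_g=0\}$. Moreover,
\begin{equation}\label{EQ:LOWER}
\sigma(z,g)\ge r(C,g)\quad\text{for every }z\in C .
\end{equation}
Indeed, each neighborhood of $z$ contains a chart as above. In it, a tube of radius $\delta$ around $g[C]$, of volume $\asymp\delta^2$, has a preimage of volume $\asymp\delta^{2/r}$.

Let $r_n$ be the maximum of $r(C,f^n)$ over the irreducible curves not collapsed by $f^n$.

\begin{lem}\label{LEM:CURVES}
$r_n=o(d^n)$.
\end{lem}

\begin{proof}
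First consider a cycle of curves $C_i=\{P_i=0\}$, $i\in\mathbb Z/q$, with $P_i$ irreducible and $f[C_i]=C_{i+1}$. Put $e_i=r(C_i,f)$. Then $P_i^{e_i}$ divides $P_{i+1}\circ\hat f$, so $e_i\deg P_i\le d\deg P_{i+1}$, and therefore $\prod e_i\le d^q$.

Suppose that equality holds. Then $P_{i+1}\circ\hat f$ is a constant multiple of $P_i^{e_i}$ for each $i$, so every $C_i$ contains $I(f)$. Some $e_i$ is at least $d$, so \eqref{EQ:LOWER} gives $\sigma(\cdot,f)\ge d$ on $I(f)$. This contradicts (i) and (ii). Hence the geometric mean of the $e_i$ is less than $d$.

Now let $C$ be a curve not collapsed by $f^n$. By algebraic stability it is not collapsed by an earlier iterate, and $r(C,f^n)=\prod_{i<n}r(f^i[C],f)$. Only finitely many curves have $r(\cdot,f)>1$. Each non-periodic one occurs at most once in this product. The periodic ones lie in finitely many cycles, and once $f^i[C]$ enters a cycle it stays there. So $r_n\le K\rho^n$ for some $\rho<d$.
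\end{proof}

\subsection{Regular periodic points}

\begin{lem}\label{LEM:POINTS}
Let $p$ be a regular periodic point, let $N$ be a multiple of its period, and put $g=f^N$, $\mu_j=1+\mu(p,g^j)$ and $c_j=c(p,g^j)$. Then, with $K$ independent of $j$,
\begin{equation}\label{EQ:RECURSION}
\mu_{j+1}\le r_N\,\mu_j+Kc_{j+1}.
\end{equation}
Consequently, if $p\notin\EE$ then $\sigma(p,f^m)<d^m/9$ for some $m$.
\end{lem}

\begin{proof}
Use affine coordinates $(x,y)$ centered at $p$. For a germ $u$ at $p$ put $\nu(u)=\ord_p(u\circ g^j)$, so that $c_j=\min(\nu(x),\nu(y))$. Consider the components of $\{J_g=0\}$ through $p$. Let $Q$ be a reduced equation for the union of those collapsed by $g$, and $P$ a reduced equation for the union of the others. (An empty union has equation $1$.) Fix an integer $M$ so large that, in the local ring at $p$,
\[
\Jac g\ \text{ divides }\ P^{r_N-1}Q^M\qquad\text{and}\qquad x^M,\,y^M\in(P,P_x,P_y).
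\]
The second condition can be met by the Nullstellensatz, because a reduced curve has isolated singularities.

The curve $\{Q=0\}$ is collapsed to $g(p)=p$. So $Q$ divides both coordinates of $g$, and
\begin{equation}\label{EQ:Q}
\nu(Q)\le c_{j+1}.
\end{equation}
To estimate $\nu(P)$, multiply the chain rule for $P\circ g^j$ by the adjugate matrix of $Dg^j$:
\[
\Jac g^j\cdot(\nabla P)\circ g^j=\nabla(P\circ g^j)\cdot\adj Dg^j .
\]
The right side vanishes to order at least $\nu(P)-1$, and $\Jac g^j$ vanishes to order $\mu_j-1$. Hence $\nu(P)\le\mu_j+\min(\nu(P_x),\nu(P_y))$. By the choice of $M$, one of $\nu(P)$, $\nu(P_x)$, $\nu(P_y)$ is at most $Mc_j$. In each case,
\begin{equation}\label{EQ:P}
\nu(P)\le\mu_j+Mc_j .
\end{equation}
Finally, $\Jac g^{j+1}=\Jac g^j\cdot(\Jac g)\circ g^j$, so
\[
\mu_{j+1}=\mu_j+\nu(\Jac g)\le\mu_j+(r_N-1)\nu(P)+M\nu(Q).
\]
Together with \eqref{EQ:Q}, \eqref{EQ:P} and $c_j\le c_{j+1}$, this gives \eqref{EQ:RECURSION}.

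By Lemma~\ref{LEM:CURVES} we may choose $N$ with $r_N<d^N$. If $p\notin\EE$ then $c_j=o(d^{Nj})$, so \eqref{EQ:RECURSION} gives $\mu_j=o(d^{Nj})$. Since $\sigma(p,f^{Nj})\le\mu_j$ by \eqref{EQ:3D}, the last claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{PROP:GOOD}}

Define the \emph{weight} of a finite orbit $(z_0,\dots,z_n)$ to be the minimum, over all subdivisions $0=n_0<n_1<\dots<n_s=n$, of
\[
d^{-n}\prod_{l=0}^{s-1}\sigma\bigl(z_{n_l},f^{\,n_{l+1}-n_l}\bigr).
\]
Weights are submultiplicative under concatenation, and by \eqref{EQ:3D} every weight is at most $3$. Therefore \emph{an orbit that contains a stretch of weight less than $1/9$ has weight less than $1$}.

Using Lemma~\ref{LEM:CURVES}, fix $N$ with $r_N<d^N/9$. Let $\Sigma$ be the finite set consisting of $I(f)$, the singular points of the reduced curve $\{J_{f^N}=0\}$, and the images of the curves collapsed by $f^N$. Let $\EE_0$ be the union of the cycles in $\EE$ that meet $\Sigma$. Put $\sigma_0=\max_{I(f)}\sigma(\cdot,f)<d$. Using Lemma~\ref{LEM:POINTS}, fix $k$ so large that
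\begin{itemize}
\item $(\sigma_0/d)^k<1/9$, and
\item each regular periodic point $p\in\Sigma\sm\EE$ has $\sigma(p,f^m)<d^m/9$ for some $m\le k$.
\end{itemize}
Put $n=(N+1)(k|\Sigma|+1)$.

We claim that every orbit $(z_0,\dots,z_n)$ with $z_n\notin\EE_0$ has weight less than $1$. By the pigeonhole principle, either $N+1$ consecutive points of the orbit avoid $\Sigma$, or some $p\in\Sigma$ is visited at $k+1$ times $t_0<\dots<t_k$. This leaves three cases, and in each we find a stretch of weight less than $1/9$.

\medskip\noindent
{\bf Case I:} \emph{The points $z_t,\dots,z_{t+N}$ avoid $\Sigma$.}
Then $f^N$ is holomorphic at $z_t$ and $f^N(z_t)\notin\Sigma$, so $z_t$ lies on no curve collapsed by $f^N$. It is also not a singular point of the reduced curve $\{J_{f^N}=0\}$. Hence $\sigma(z_t,f^N)\le1+\mu(z_t,f^N)\le r_N<d^N/9$.

\medskip\noindent
{\bf Case II:} \emph{The point $p$ is a regular periodic point.}
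After time $t_0$ the orbit stays on the cycle of $p$. Since $z_n\notin\EE_0$, we have $p\notin\EE$. By the choice of $k$, a stretch $(z_{t_0},\dots,z_{t_0+m})$ with $m\le k$ has weight less than $1/9$.

\medskip\noindent
{\bf Case III:} \emph{The point $p$ is not a regular periodic point.}
Then each of the $k$ loops $(z_{t_l},\dots,z_{t_{l+1}})$ is a periodic orbit that meets $I(f)$. By Hypothesis (iii), $\sigma(z_i,f)\le d$ for all $t_0\le i<t_k$, and $\sigma(z_i,f)\le\sigma_0$ for at least $k$ of these indices. Subdividing into single steps, we see that $(z_{t_0},\dots,z_{t_k})$ has weight at most $(\sigma_0/d)^k<1/9$.

\medskip
This proves the claim. Now let $\Omega\supset\EE_0$ be open. The orbits $(z_0,\dots,z_n)$ with $z_n\notin\Omega$ form a compact subset of $(\CP^2)^{n+1}$. For each of them the claim gives a subdivision $(n_l)$ and exponents $\gamma_l>\sigma(z_{n_l},f^{n_{l+1}-n_l})$ whose product $\gamma$ is less than $d^n$. Let $\mathcal U_l\ni z_{n_l}$ be the corresponding open sets from \eqref{EQ:SIGMA}. Applying \eqref{EQ:SIGMA} once for each block, starting with the last, we get
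\[
\vol\{w:\ f^{n_l}(w)\in\mathcal U_l\text{ for all }l<s,\ \ f^n(w)\in Y\}\le K(\vol Y)^{1/\gamma}.
\]
The conditions $w_{n_l}\in\mathcal U_l$ define an open neighborhood of the given orbit in $(\CP^2)^{n+1}$. Finitely many such neighborhoods cover our compact set. Summing over them gives \eqref{EQ:GOOD}, where $\tau<d^n$ is any number exceeding $1$ and the finitely many $\gamma$ that occur. This proves Proposition~\ref{PROP:GOOD}, and with it the Equidistribution Theorem. \qed

\section{Complements}\label{SEC:COMPLEMENTS}

\begin{prop}\label{PROP:CONVERSE}
Under Hypotheses {\rm(i)--(iii)}, the set $\EE$ is finite, and \eqref{EQ:EQUI} fails for every curve $A$ that meets $\EE$.
\end{prop}

\begin{proof}
Let $p\in\EE$ have period $q$, and let $m$ be a multiple of $q$. Testing \eqref{EQ:SIGMA} on small balls centered at $p$ shows that $c(p,f^{mj})\le\sigma(p,f^{mj})\le\sigma(p,f^m)^j$. Letting $j\to\infty$, we get $\sigma(p,f^m)\ge d^m$. If the cycle of $p$ avoided $\Sigma$, Case I would give $\sigma(p,f^{qN})<d^{qN}$. Hence $\EE=\EE_0$, which is finite.

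Now apply Lemma~\ref{LEM:POINTS} with a multiple $N$ of $q$ such that $r_N<d^N$. We have $\mu_j\ge\sigma(p,f^{Nj})\ge d^{Nj}$, so \eqref{EQ:RECURSION} forces $c_j\ge\epsilon d^{Nj}$ for some $\epsilon>0$ and all large $j$. If $p\in A$, then $(f^{Nj})^*[A]$ has multiplicity at least $c_j$ at $p$. By upper semicontinuity of Lelong numbers, \eqref{EQ:EQUI} would give $S$ a positive Lelong number at $p$. However,
\[
G(\hat z)-\log\|\hat z\|=\sum_{i\ge0}d^{-i-1}\,\psi\circ f^i(z),\qquad\text{where }\psi(z)=\log\frac{\|\hat f(\hat z)\|}{\|\hat z\|^d},
\]
and $\psi$ is bounded on a small forward invariant neighborhood of the cycle. So $S$ has a bounded potential near $p$, a contradiction.
\end{proof}

\begin{rem}
We have neither assumed nor used that $D_{>d}$ is finite. In \cite{BLR2} finiteness is deduced from the assertion, at the end of \S5 there, that every curve in $D_{>d}$ is collapsed. That assertion needs further hypotheses. The cubic map $(x,y)\mapsto(x+y^2,\,x^2+2xy^2)$ has Jacobian $-4y^3$ and sends $\{y=0\}$ onto a parabola, so $\sigma\ge4$ on this line by \eqref{EQ:LOWER}. {\rm(}This map violates Hypothesis {\rm(ii)}.{\rm)} The proof above does not depend on the assertion.
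\end{rem}

\renewcommand\refname{References from dynamics and complex geometry}
\renewcommand\refname{References from mathematical physics}
\end{document}
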